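\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\textbf{Compactness of conformal metrics with constant $Q$-curvature:
a proof by convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the compactness theorem of Li and Xiong for the fourth
order constant $Q$-curvature equation, in all of its cases and including
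subcritical exponents. The equation is linearized at a single bubble, placed at
a global maximum point of the solution. By convexity the nonlinear remainder is
nonnegative on the whole manifold, and one test function controls it in a
weighted $L^1$ norm. Other blow up points never have to be located, separated or
estimated. The universal energy bound of Li and Xiong follows from the same
inequality.
\end{abstract}

\section{Introduction}

On a closed connected Riemannian manifold $(M,g)$ of dimension $n\ge5$, the
Paneitz operator \cite{Pan} and the $Q$-curvature \cite{Bra} are
\begin{align*}
P_g&=\Delta_g^2-\dv_g(a_nR_g\,g+b_nRic_g)d+\frac{n-4}{2}Q_g,\\
Q_g&=-\frac{\Delta_gR_g}{2(n-1)}
+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R_g^2-\frac{2|Ric_g|^2}{(n-2)^2},
\end{align*}
with $a_n=\frac{(n-2)^2+4}{2(n-1)(n-2)}$ and $b_n=-\frac4{n-2}$. Put
$q=\frac{n+4}{n-4}$ and $c(n)=n(n+2)(n-2)(n-4)$. Because of the covariance
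\begin{equation}\label{eq:cov}
P_{u^{4/(n-4)}g}\,\phi=u^{-q}P_g(u\phi),
\end{equation}
conformal metrics of constant positive $Q$-curvature correspond to the case
$p=q$ of
\begin{equation}\label{eq:main}
P_gu=c(n)u^p,\quad u>0\quad\mbox{on }M,\qquad 1<p\le q.
\end{equation}
Our standing assumption is
\begin{equation}\label{eq:pos}
\ker P_g=\{0\},\quad\mbox{and the Green's function $G_g$ of $P_g$ is positive.}
\end{equation}
Geometric conditions that imply \eqref{eq:pos}, and existence theorems, are due
to Gursky-Malchiodi \cite{GM} and Hang-Yang \cite{HY1,HY2}.

Compactness of the solutions of \eqref{eq:main} was first studied on locally
conformally flat (LCF) manifolds, by Hebey-Robert \cite{HR} and Qing-Raske
\cite{QR}. G.~Li \cite{Lg} treated $5\le n\le7$ under sign conditions on $R_g$
and $Q_g$, and Wei-Zhao \cite{WZ} found counterexamples for $n\ge25$. This paper
gives a new proof of the following theorem of Y.Y.~Li and Xiong
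\cite[Theorem 1.1]{LX}. We write $\lambda_1(L_g)$ for the first eigenvalue of
the conformal Laplacian and $W$ for the Weyl tensor.

\begin{thm}\label{thm:main}
Assume \eqref{eq:pos}, and that $(M,g)$ is not conformally diffeomorphic to the
round sphere. Assume also one of the following:
\begin{itemize}
\item[(i)] $\lambda_1(L_g)>0$, and $(M,g)$ is LCF or $n=5,6,7$;
\item[(ii)] $5\le n\le9$, and the positive mass type theorem holds for $P_g$
(Definition \ref{def:mass});
\item[(iii)] $n\ge8$, and $W$ has no zero on $M$.
\end{itemize}
Then for each $p_0>1$ there is $C=C(M,g,p_0)$ such that all solutions
$u\in C^4(M)$ of \eqref{eq:main} with $p_0\le p\le q$ satisfy
\[
\|u\|_{C^4(M)}+\|1/u\|_{C^4(M)}\le C.
\]
\end{thm}

A few more lines give their energy bound \cite[Theorem 1.2]{LX}.

\begin{thm}\label{thm:energy}
Assume \eqref{eq:pos}, and that $(M,g)$ is LCF or $n\le9$. Then all solutions of
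\eqref{eq:main} with $1<p_0\le p\le q$ satisfy $\|u\|_{H^2(M)}\le C(M,g,p_0)$.
\end{thm}

Compactness has since been extended to $n\le24$ by Gong-Kim-Wei \cite{GKW}, and
to operators of higher order by Mazumdar-Premoselli \cite{MP} and Gong-Kim-Wei
\cite{GKW,GKW2}. We do not reprove these extensions. Like \cite{LX}, they follow
the scheme that Schoen \cite{S} devised for the Yamabe equation; see also
\cite{LZ,Ma,KMS}. One selects all concentration points, proves Harnack
inequalities and sharp pointwise estimates around them, shows that they are
isolated simple and uniformly separated, and ends with a Pohozaev identity.

We use none of these steps. Rescale the solution at a global maximum point, and
write it as $V+w$, where $V$ is one truncated bubble. Since $s\mapsto s^p$ is
convex, the nonlinear remainder $N$ in the equation for $w$ is nonnegative
everywhere. It need not be small, as it contains all the other bubbles. We test
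the equation against a function $\Psi$ that approximates the derivative of the
bubble with respect to its scale. Outside a fixed ball, $\Psi$ is comparable to
the Green's function, and inside that ball $N=O(w^2)$. So $\int\Psi N$ controls
a weighted $L^1$ norm $\sigma$ of $N$, up to a quadratic error. The linearized
equation in turn controls $w$ by this same norm. The result is
\[
D+C^{-1}\big(\sigma+(q-p)\big)\le\mbox{a negligible error},
\]
where the number $D$ depends only on the center and the scale of $V$. Positive
mass or nonzero Weyl curvature makes $D$ positive and larger than the error.

Several ingredients are borrowed. The roles of the mass and of the Weyl tensor
are those of Schoen's program, and the Green's representation is used for this
problem in \cite{QR,LX}. Testing with the scale derivative, and the fact that
less concentrated bubbles then contribute with a fixed sign, are familiar from
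Bahri's work \cite{Ba} on sums of finitely many bubbles. The contradiction
argument in Lemma \ref{lem:linear} is an $L^1$ version of one in
\cite{Ma,LZ,LX}. Lemma \ref{lem:radial} is an averaged form of
\cite[Lemma 2.8]{GM}. The sign of the Weyl term goes back to Esposito-Robert
\cite{ER}, and this term is viewed as the scale derivative of an energy in
\cite{MP}. What appears to be new is the use of $N\ge0$ to close a global $L^1$
estimate at one bubble. Besides standard linear elliptic theory, we quote only
conformal normal coordinates, Lin's Liouville theorem and, for case (i), the
positive mass theorem.

Section \ref{sec:pre} collects these facts. Section \ref{sec:test} constructs
$\Psi$ and finds the sign of $D$. The inequality above is proved in Section
\ref{sec:blowup}, and the theorems in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We set $a=\frac{n-4}2$ and $\alpha_n=\frac1{2(n-2)(n-4)|\mathbb S^{n-1}|}$, so
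that $\alpha_n|x|^{4-n}$ is the fundamental solution of $\Delta^2$ on $\R^n$.
The letter $C$ denotes positive constants that are independent of the parameters
$\xi$ and $\mu$ below, and of the index of a sequence.

\subsection{Conformal normal coordinates and the mass}

By Lee-Parker \cite[Section 5]{LP}, for each $\xi\in M$ there is a metric
$g_\xi=\kappa_\xi^{-4/(n-4)}g$ such that, in $g_\xi$-normal coordinates $x$ at
$\xi$ and with $r=|x|$,
\begin{equation}\label{eq:cnc}
\kappa_\xi(\xi)=1,\qquad\nabla\kappa_\xi(\xi)=0,\qquad\det g_\xi=1+O(r^{2n}).
\end{equation}
The functions $\kappa_\xi^{\pm1}$ are bounded in every $C^j(M)$, uniformly in
$\xi$. At the point $\xi$, the curvature of $g_\xi$ satisfies
\begin{equation}\label{eq:curv}
Ric=0,\qquad\operatorname{Sym}\nabla Ric=0,\qquad\nabla R=0,\qquad
\Delta R=-\tfrac16|W|^2.
\end{equation}
Fix $\delta>0$ such that all these charts contain $\{r\le2\delta\}$. If $M$ is
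LCF we take $g_\xi$ flat on $\{r\le2\delta\}$; a M\"obius transformation of a
flat chart achieves \eqref{eq:cnc}.

The Green's function is symmetric and smooth off the diagonal. With $d$ the
distance between its arguments, the usual parametrix construction and
\eqref{eq:pos} give
\begin{equation}\label{eq:green}
C^{-1}d^{4-n}\le G\le Cd^{4-n},\qquad|\nabla G|\le Cd^{3-n},\qquad
d^{n-4}G\to\alpha_n\ \mbox{ as }d\to0.
\end{equation}
Since $G_{g_\xi}(X,Y)=\kappa_\xi(X)\kappa_\xi(Y)G_g(X,Y)$, this holds uniformly
for all the metrics $g_\xi$.

\begin{defn}\label{def:mass}
We say that the mass is \emph{defined} at $\xi$ if $M$ is LCF, or $n\le7$, or
$n\in\{8,9\}$ and $W(\xi)=0$. It is then
\[
A(\xi)=\liminf_{r\to0}\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}
\big(G_{g_\xi}(\xi,r\theta)-\alpha_nr^{4-n}\big)\,\ud\theta.
\]
The \emph{positive mass type theorem holds} if $A(\xi)>0$ wherever it is
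defined.
\end{defn}

This is the hypothesis of \cite[Remark 2.1]{LX}. Indeed, in the expansions of
the Green's function quoted there from \cite{GM,HY2}, $A(\xi)$ is the constant
term, or for $n=8$ the mean of the term of degree zero. The additional term for
$n=9$, a multiple of $r^{-3}R_{,ij}x^ix^j$, has mean zero by \eqref{eq:curv}.
Moreover, \eqref{eq:cnc} determines $\kappa_\xi$ up to $O(r^{2n})$ by the
construction in \cite{LP}, so $A(\xi)$ does not depend on the choice of
$\kappa_\xi$.

\begin{thm}[\cite{HuR}, \cite{GM}, {\cite[Section 6]{HY1}}]\label{thm:pmt}
Assume \eqref{eq:pos} and $\lambda_1(L_g)>0$. If $M$ is LCF or $n\le7$, and $M$
is not conformally diffeomorphic to the round sphere, then $A(\xi)>0$ for all
$\xi$.
\end{thm}

For a function $F$, let $\overline F(r)$ be the mean of $F\sqrt{\det g_\xi}$
over $\{|x|=r\}$. Thus $\int fF\,\ud v_{g_\xi}=\int f\overline F\,\ud x$ when
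$f$ is radial. For radial $f$ put $[f]=\sum_{j=0}^4r^j|f^{(j)}|$, and define the
Euclidean operator
\[
\cW f=-\beta\dv(|x|^2\nabla f)-\gamma f,\qquad
\beta=\frac1{12n}\Big(a_n-\frac8{n^2-4}\Big),\qquad
\gamma=\frac{n-4}{24(n-1)}.
\]
It is symmetric and commutes with dilations. For $n\ge8$ we have
$a_n-\frac8{n^2-4}>\frac37-\frac2{15}>\frac14$, and therefore
\begin{equation}\label{eq:nu}
\nu:=\frac{n^2}4\beta-\gamma>\frac n{192}-\frac1{24}\ge0.
\end{equation}

\begin{lem}\label{lem:radial}
For smooth radial $f$ and $0<r<2\delta$,
\[
|P_{g_\xi}f-\Delta^2f|\le C[f],\qquad
\big|\overline{P_{g_\xi}f}-\Delta^2f+|W(\xi)|^2\cW f\big|\le Cr^2[f].
\]
\end{lem}

\begin{proof}
By \eqref{eq:cnc}, $\Delta_{g_\xi}^2f=\Delta^2f+O(r^2[f])$, and the same holds
after averaging. Let $S=a_nR\,g_\xi+b_nRic$. By \eqref{eq:curv} and the Bianchi
identity, $S$ and $\dv S$ are $O(r)$, while $\operatorname{tr}S$ and
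$S(\pa_r,\pa_r)$ are $O(r^2)$. Since
$\nabla^2f=(f''-f'/r)\,\ud r^2+(f'/r)(g_\xi+O(r^2))$, we get
$\dv(S\nabla f)=O([f])$. This proves the first estimate.

Taylor's formula along radial geodesics and the Bianchi identity give
\[
\overline R=\frac{\Delta R(\xi)}{2n}r^2+O(r^4),\qquad
\overline{Ric(\pa_r,\pa_r)}=\frac{(R_{ii,jj}+2R_{ij,ij})(\xi)}{2n(n+2)}r^2+O(r^4)
=\frac{\Delta R(\xi)}{n(n+2)}r^2+O(r^4).
\]
Hence $\overline{S(\pa_r,\pa_r)}=-\beta|W(\xi)|^2r^2+O(r^4)$. This is a smooth
even function of $r$, so the expansion may be differentiated. By the divergence
theorem,
$\overline{\dv(S\nabla f)}=r^{1-n}\big(r^{n-1}\overline{S(\pa_r,\pa_r)}f'\big)'$.
Finally $a\overline Q=\gamma|W(\xi)|^2+O(r^2)$ by \eqref{eq:curv}. The second
estimate follows.
\end{proof}

\subsection{The standard bubble}

On $\R^n$ let
\[
U=(1+|y|^2)^{-a},\qquad U_\lambda=\lambda^{-a}U(\cdot/\lambda),\qquad
Z=\pa_\lambda U_\lambda\big|_{\lambda=1}=a\,\frac{|y|^2-1}{|y|^2+1}\,U.
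\]
Then $\Delta^2U=c(n)U^q$ and $\Delta^2Z=c(n)qU^{q-1}Z$. Writing
$If=c(n)\alpha_n|\cdot|^{4-n}*f$, we have $U=I(U^q)$, and letting
$|y|\to\infty$ gives $c(n)\alpha_n\int U^q=1$. Differentiating
$\int U_\lambda^q$ and $\int U_\lambda^{q+1}$ in $\lambda$, we find
\begin{equation}\label{eq:signs}
q\int U^{q-1}Z=a\int U^q>0,\qquad\int U^qZ=0,\qquad\int U^qZ\log\frac1U>0.
\end{equation}
The last relation follows from the second, because $Z$ and $\log(2^{-a}/U)$ both
have the sign of $|y|-1$.

\begin{thm}[Lin {\cite[Theorems 1.3 and 1.4]{Lin}}]\label{thm:lin}
If $1<p\le q$ and $v$ is a smooth positive solution of $\Delta^2v=c(n)v^p$ on
$\R^n$, then $p=q$ and $v$ is a translate of some $U_\lambda$.
\end{thm}

We also need the well-known nondegeneracy of $U$, in the following form.

\begin{lem}\label{lem:nondeg}
Let $w\in C^1(\R^n)$ satisfy $\int U^q|w|<\infty$ and $w=I(qU^{q-1}w)$. If
$w(0)=0$ and $\nabla w(0)=0$, then $w=0$.
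\end{lem}

\begin{proof}
Identify $\R^n\cup\{\infty\}$ with $\mathbb S^n$ by stereographic projection.
A spherical harmonic $Y$ of degree $j$ is an eigenfunction of $P_{\mathbb S^n}$
with eigenvalue $\prod_{l=0}^3(a+j+l)$. By \eqref{eq:cov},
$UY=\lambda_jI(U^qY)$ with $\lambda_j=\prod_{l=0}^3\frac{a+j+l}{a+l}$. Pairing
the equation with $U^qY$ gives $(\lambda_j-q)\int U^qYw=0$, and $\lambda_j=q$
only for $j=1$. As $U^{q+1}\ud y$ is a multiple of the spherical measure,
$w/U\in L^1(\mathbb S^n)$ is a harmonic of degree one. So $w$ is a combination
of $Z,\pa_1U,\dots,\pa_nU$, and the conditions at $0$ force all coefficients to
vanish.
\end{proof}

\section{A test function}\label{sec:test}

Fix $\xi\in M$ and a small $\mu>0$. We use the metric $h=\mu^{-2}g_\xi$ and the
coordinates $y=x/\mu$, and set
\[
\rho=1+\operatorname{dist}_h(\xi,\cdot)\le C/\mu,\qquad B_T=\{|y|<T\},\qquad
\cP=\frac{P_h}{c(n)}=\frac{\mu^4P_{g_\xi}}{c(n)},\qquad\cG=\cP^{-1}.
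\]
From now on, integrals with no indicated measure are taken with respect to
$\ud v_h$, over $M$ unless a domain is shown. The kernel $\cG(X,Y)$ satisfies
the bounds in \eqref{eq:green} for the distance of $h$, and tends to the kernel
of $I$ as $\mu\to0$. Balls of radius $T$ have $h$-volume at most $CT^n$.
Splitting $M$ into $\{\operatorname{dist}_h(X,\cdot)<\rho(X)/2\}$ and its
complement, we obtain
\begin{equation}\label{eq:conv}
\cG(\rho^{-s})\le C\rho^{4-\min\{s,n\}}\qquad\mbox{for fixed }s>4,\ s\ne n.
\end{equation}

Let $\chi=\chi(r)$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ for
$r\le\delta$ and supported in $\{r<2\delta\}$. The truncated bubble, its scale
derivative and their errors are
\[
V=\chi U(y),\qquad\dot V=\chi Z(y),\qquad e=V^q-\cP V,\qquad
\dot e=qV^{q-1}\dot V-\cP\dot V.
\]
The test function and the number announced in the Introduction are
\[
\Psi=\cG(qV^{q-1}\dot V)=\dot V+\cG\dot e,\qquad D=\int\Psi e.
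\]
To measure errors we put $k=\min\{a,2\}$ and
\[
\va=\begin{cases}\mu^{n-4}&\mbox{if $M$ is LCF or $n\le7$,}\\
\mu^4|\log\mu|&\mbox{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:test}
We have $|e|+|\dot e|\le C\mu^4\rho^{4-n}$, and $|e|+|\dot e|\le C\mu^n$ if $M$
is LCF. Moreover,
\begin{equation}\label{eq:test}
\sup|e|+\int\rho^{4-n}|e|\le C\va,\qquad
|\Psi-\dot V|\le C(\mu\rho)^k\rho^{4-n},\qquad|\Psi|\le C\rho^{4-n},
\end{equation}
and there is $T_0$, independent of $\xi$ and $\mu$, such that
\begin{equation}\label{eq:lower}
\Psi\ge C^{-1}\rho^{4-n}\quad\mbox{on }M\setminus B_{T_0}.
\end{equation}
\end{lem}

\begin{proof}
The cutoff produces errors $O(\mu^n)$, supported where $\rho$ is comparable to
$1/\mu$. There are no other errors if $M$ is LCF. In general, the remaining ones
are $O(\mu^4\rho^{4-n})$ by Lemma \ref{lem:radial}. This gives the bounds on $e$
and $\dot e$, and by integration the first part of \eqref{eq:test}. Since
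$\mu\rho\le C$, we have $|\dot e|\le C\mu^k\rho^{k-n}$, and \eqref{eq:conv} with
$s=n-k>4$ gives the rest of \eqref{eq:test}.

By \eqref{eq:signs}, we can fix $T\ge1$ with $\int_{B_T}U^{q-1}Z\,\ud y>0$. As
$\dot V\ge0$ outside $B_1$, \eqref{eq:green} shows that for $X\notin B_{2T}$,
\[
\Psi(X)\ge q\int_{B_T}\cG(X,\cdot)\,U^{q-1}Z
\ge q\,\cG(X,\xi)\int_{B_T}U^{q-1}Z-C\rho(X)^{3-n}
\ge C^{-1}\rho(X)^{4-n}-C\rho(X)^{3-n}.
\]
This proves \eqref{eq:lower}.
\end{proof}

\begin{prop}\label{prop:sign}
Let $(\xi,\mu)\to(\bar\xi,0)$ along a sequence. After passing to a subsequence,
the following hold.
\begin{itemize}
\item[(a)] If $n\ge8$ and $W(\bar\xi)\ne0$, then $\liminf\mu^{-4}D>0$.
\item[(b)] If the mass is defined at $\bar\xi$, then
$\liminf\mu^{4-n}D>-\infty$. If also $A(\bar\xi)>0$, then
$\liminf\mu^{4-n}D>0$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\dot V$ is radial, Lemma \ref{lem:radial} gives
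\begin{equation}\label{eq:D}
D=\int\dot V\,\overline e\,\ud y+\int e\,\cG\dot e,\qquad
c(n)\overline e=\mu^4|W(\xi)|^2\cW V+O(\mu^6\rho^{6-n}).
\end{equation}

\emph{Step 1. The Weyl term.} Let $n\ge8$ and $J=\int\dot V\,\cW V\,\ud y$. If
$n\ge9$, then $\int U_\lambda\cW U_\lambda\,\ud y=\lambda^4\int U\cW U\,\ud y$.
Differentiating at $\lambda=1$, and using Hardy's inequality
$\int|y|^2|\nabla U|^2\ud y\ge\frac{n^2}4\int U^2\ud y$ and \eqref{eq:nu}, we
get
\[
J\to\int Z\,\cW U\,\ud y=2\int U\,\cW U\,\ud y\ge2\nu\int U^2\,\ud y>0.
\]
If $n=8$, then $Z\,\cW U=2\nu|y|^{-8}+O(|y|^{-10})$ at infinity, so
$J\to+\infty$. By \eqref{eq:D} and Lemma \ref{lem:test}, in which $k=2$,
\[
\big|c(n)D-\mu^4|W(\xi)|^2J\big|\le C\mu^6\int\rho^{10-2n}.
\]
The right side is $O(\mu^4)$ for $n=8$ and $O(\mu^5)$ for $n\ge9$. This proves
(a).

\emph{Step 2. Passage to the limit.} Now let the mass be defined at $\bar\xi$.
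We may assume that the coordinate frames converge and that $\kappa_\xi$
converges in $C^\infty(M)$. We take the limit as $\kappa_{\bar\xi}$. Return to
the coordinates $x$ and put
\[
\Gamma=\mu^{4-n}V=\chi\,(\mu^2+r^2)^{-a},\qquad
E=c(n)\mu^{-n}e=c(n)\mu^4\Gamma^q-P_{g_\xi}\Gamma,
\]
and likewise $\dot\Gamma=\mu^{4-n}\dot V$, $\dot E=c(n)\mu^{-n}\dot e$. For
$x\ne0$ let $\Gamma_0=\chi r^{4-n}$ and $E_0=-P_{g_{\bar\xi}}\Gamma_0$. Then
$(\Gamma,E,\dot\Gamma,\dot E)\to(\Gamma_0,E_0,a\Gamma_0,aE_0)$ locally uniformly
in $x\neq0$, and \eqref{eq:D} reads
\begin{equation}\label{eq:D2}
c(n)\mu^{4-n}D=\int\dot\Gamma\,\overline E\,\ud x
+\iint G_{g_\xi}(x,x')E(x)\dot E(x')\,\ud v_{g_\xi}\ud v_{g_\xi}.
\end{equation}
By Lemma \ref{lem:test}, the last integrand is at most
$C(|x-x'|\,|x|\,|x'|)^{4-n}$, which is locally integrable for $n\le9$. If $M$ is
LCF, it is at most $C|x-x'|^{4-n}$.

In the first integral, $|\dot\Gamma|\le Cr^{4-n}$. If $M$ is LCF or $n\le7$,
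then $|\overline E|\le Cr^{-3}$ by Lemma \ref{lem:test}. If $n=8,9$, then
\eqref{eq:D} gives $\overline E=|W(\xi)|^2\cW\Gamma+O(r^{-3})$. Here the first
summand contributes $\mu^{8-n}|W(\xi)|^2J\ge0$ to \eqref{eq:D2}, by Step 1. The
second tends to $\overline{E_0}$, because $W(\bar\xi)=0$. In all cases,
$|\overline{E_0}|\le Cr^{-3}$, and dominated convergence gives
\[
\liminf c(n)\mu^{4-n}D\ge a\Lambda,\qquad
\Lambda:=\int\Gamma_0\overline{E_0}\,\ud x+\int E_0H\,\ud v_{g_{\bar\xi}}\in\R,
\]
where $H=\int G_{g_{\bar\xi}}(\cdot,x')E_0(x')\,\ud v_{g_{\bar\xi}}(x')$.

\emph{Step 3. The mass.} It remains to show that
$\Lambda\ge\alpha_n^{-2}A(\bar\xi)$. Keep $\xi=\bar\xi$ fixed, write
$P=P_{g_{\bar\xi}}$ and $\ud v=\ud v_{g_{\bar\xi}}$, and let $\mu\to0$. The
functions $c(n)\mu^4\Gamma^q=c(n)\chi^q\mu^{-n}U(x/\mu)^q$ are nonnegative and
radial, and they concentrate at $0$ with total mass tending to $\alpha_n^{-1}$.
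Passing to the limit in $P\Gamma=c(n)\mu^4\Gamma^q-E$, we get
$P\Gamma_0=\alpha_n^{-1}\delta_{\bar\xi}-E_0$ as distributions. Hence
\[
H=\alpha_n^{-1}G_{g_{\bar\xi}}(\bar\xi,\cdot)-\Gamma_0,\qquad
\liminf_{r\to0}\overline H(r)=\alpha_n^{-1}A(\bar\xi).
\]
Also $\int\Gamma E_0\,\ud v=\int H\,P\Gamma\,\ud v$, that is,
\[
\int\Gamma\,\overline{E_0}\,\ud x+\int EH\,\ud v
=c(n)\mu^4\int\Gamma^q\,\overline H\,\ud x.
\]
The left side tends to $\Lambda$, with the majorants of Step 2. The lower limit
of the right side is at least $\alpha_n^{-2}A(\bar\xi)$.
\end{proof}

\section{Blow up analysis at a global maximum point}\label{sec:blowup}

In this section only \eqref{eq:pos} is assumed. Consider a sequence of solutions
$u$ of \eqref{eq:main}, with exponents $p\in[p_0,q]$, such that
\[
m:=\max_Mu=u(\xi)\to\infty.
\]
We omit the index and pass to subsequences freely, so that $\xi\to\bar\xi$ and
$p$ converges. Set
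\[
\mu=m^{-(p-1)/4}\to0,\qquad\tau=q-p,\qquad K=\kappa_\xi^\tau,\qquad
v=\kappa_\xi u/m,
\]
and use the notation of Section \ref{sec:test} for this $\xi$ and $\mu$. By
\eqref{eq:cov} and \eqref{eq:cnc},
\[
\cP v=Kv^p,\qquad0<v\le\kappa_\xi\le C\quad\mbox{on }M,\qquad
v(0)=1,\qquad\nabla v(0)=0.
\]
By interior elliptic estimates, $v$ converges in $C^4_{loc}(\R^n)$ to a solution
of the Euclidean equation with maximum value $1$ at $0$. The limit is positive,
since $v=\cG(Kv^p)\ge C^{-1}\rho^{4-n}$. Theorem \ref{thm:lin} gives
\begin{equation}\label{eq:limit}
\tau\to0,\qquad v\to U\quad\mbox{in }C^4_{loc}(\R^n).
\end{equation}

The difference $w=v-V$ satisfies $w(0)=0$, $\nabla w(0)=0$ and
\begin{equation}\label{eq:w}
\cP w=bw+N+t+e\quad\mbox{on }M,
\end{equation}
where $b=pKV^{p-1}$, $t=KV^p-V^q$ and, by convexity,
\[
N=K\big(v^p-V^p-pV^{p-1}w\big)\ge0.
\]
We have $K=1+O(\tau)$ and $0\le V\le\min\{1,C\rho^{4-n}\}$. Where $V>0$, we also
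have $0\le V^{-\tau}-1\le\tau V^{-\tau}\log(1/V)\le C\tau V^{-1/(n-4)}$.
Therefore
\begin{equation}\label{eq:bt}
|t|\le C\tau\rho^{-n-3},\qquad|b-qV^{q-1}|\le C\tau\rho^{-7},\qquad
0\le b\le C\rho^{-7}.
\end{equation}
Define
\[
\|f\|=\int\rho^{-n-1}|f|,\qquad\sigma=\int\rho^{4-n}N,\qquad
\eta=\sigma+\tau+\va.
\]
By Fubini's theorem and \eqref{eq:conv} with $s=n+1$,
\begin{equation}\label{eq:L1}
\|\cG f\|\le C\int\rho^{4-n}|f|.
\end{equation}

\begin{lem}\label{lem:linear}
For each fixed $T$ we have $\|w\|+\sup_{B_T}|w|\le C_T\,\eta$.
\end{lem}

\begin{proof}
Since $v$ and $V$ are bounded, $bw+N=K(v^p-V^p)$ is a bounded function times
$w$. Interior estimates for \eqref{eq:w} thus give
\begin{equation}\label{eq:local}
\|w\|_{C^2(B_T)}\le C_T\big(\|w\|+\tau+\va\big).
\end{equation}
So it suffices to show $\|w\|\le C\eta$. Suppose that $\eta/\|w\|\to0$ along a
subsequence, and let $\hat w=w/\|w\|$. By \eqref{eq:local}, we may assume
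$\hat w\to w_\infty$ in $C^1_{loc}(\R^n)$. Then $w_\infty(0)=0$,
$\nabla w_\infty(0)=0$ and $\int(1+|y|)^{-n-1}|w_\infty|\,\ud y\le1$.

Apply $\cG$ to \eqref{eq:w}. By \eqref{eq:L1}, \eqref{eq:bt} and
\eqref{eq:test}, $\|\cG(N+t+e)\|\le C\eta$. Moreover
\[
\int_{M\setminus B_T}\rho^{4-n}b|\hat w|
\le C\int_{M\setminus B_T}\rho^{-n-3}|\hat w|\le CT^{-2}.
\]
Hence, with $C$ independent of $T$,
\begin{equation}\label{eq:tail}
\big\|\hat w-\cG(\mathbf 1_{B_T}b\hat w)\big\|\le CT^{-2}+o(1).
\end{equation}
On $B_T$, $b\hat w\to qU^{q-1}w_\infty$ uniformly. Pass to the limit in
\eqref{eq:tail} by Fatou's lemma, and then let $T\to\infty$. This gives
$w_\infty=I(qU^{q-1}w_\infty)$, so $w_\infty=0$ by Lemma \ref{lem:nondeg}. But
then $\|\cG(\mathbf 1_{B_T}b\hat w)\|\to0$, and \eqref{eq:tail} yields
$1\le CT^{-2}$ for every $T$, which is false.
\end{proof}

\begin{prop}\label{prop:key}
Far enough along the sequence,
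\[
D+C^{-1}(\sigma+\tau)\le C\mu^k\va.
\]
\end{prop}

\begin{proof}
Multiply \eqref{eq:w} by $\Psi$ and integrate over $M$. Since $\cP$ is symmetric
and $\cP\Psi=qV^{q-1}\dot V$,
\begin{equation}\label{eq:identity}
D+\int\Psi N+\int\Psi t=\int\big(qV^{q-1}\dot V-b\Psi\big)w.
\end{equation}

\emph{The right side.} By \eqref{eq:test} and \eqref{eq:bt},
\[
|qV^{q-1}\dot V-b\Psi|\le qV^{q-1}|\dot V-\Psi|+|qV^{q-1}-b|\,|\Psi|
\le C(\mu^k+\tau)\rho^{-n-1}.
\]
By Lemma \ref{lem:linear}, the right side of \eqref{eq:identity} is at most
$C(\mu^k+\tau)\eta$.

\emph{The term with $t$.} It vanishes if $\tau=0$. If $\tau>0$, then
$t/\tau=V^q\big((\kappa_\xi/V)^\tau-1\big)/\tau$ tends pointwise to
$U^q\log(1/U)$, and $\Psi\to Z$. Dominated convergence applies by \eqref{eq:bt}
and \eqref{eq:test}, and \eqref{eq:signs} gives $\int\Psi t\ge C^{-1}\tau$.

\emph{The term with $N$.} Let $\omega=\sup_{B_{T_0}}|w|$. Then $\omega\to0$ by
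\eqref{eq:limit}, and $\omega\le C\eta$ by Lemma \ref{lem:linear}. On $B_{T_0}$,
where $V=U$ is bounded below, $N\le C\omega^2$. Outside $B_{T_0}$ we use $N\ge0$
and \eqref{eq:lower}. Thus
\[
\int\Psi N\ge C^{-1}\sigma-C\omega^2\ge C^{-1}\sigma-C\omega\eta.
\]

Altogether,
\[
D+C^{-1}(\sigma+\tau)\le C(\omega+\mu^k+\tau)(\sigma+\tau+\va)
\le o(1)(\sigma+\tau)+C\va^2+C\mu^k\va,
\]
where we used $(\omega+\tau)\va\le C\eta\va$ in the last step. Absorb the first
term on the right, and note that $\va\le C\mu^k$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first note that, by the definitions of $k$ and $\va$,
\begin{equation}\label{eq:small}
\mu^k\va=o(\mu^4)\ \mbox{ if }n\ge8,\qquad
\mu^k\va=o(\mu^{n-4})\ \mbox{ if $M$ is LCF or }n\le9.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is no uniform upper bound for the solutions, and take a
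sequence as in Section \ref{sec:blowup}. Under each of the hypotheses
(i)--(iii), either $n\ge8$ and $W(\bar\xi)\ne0$, or the mass is defined and
positive at $\bar\xi$; for (i) this is Theorem \ref{thm:pmt}. Proposition
\ref{prop:sign} gives $D\ge C^{-1}\mu^4$ in the first case and
$D\ge C^{-1}\mu^{n-4}$ in the second. Proposition \ref{prop:key} gives
$D\le C\mu^k\va$. This contradicts \eqref{eq:small}.

Hence $u\le C$, and $L^s$ and Schauder estimates give $\|u\|_{C^4(M)}\le C$.
From $u=c(n)\int G_gu^p\,\ud v_g$ we get $\max u\le C(\max u)^p$, so
$\max u\ge C^{-1}$ because $p\ge p_0>1$. The gradient bound then gives
$u\ge C^{-1}$ on a ball of fixed radius. Using the representation formula again,
with \eqref{eq:green}, we obtain $u\ge C^{-1}$ on $M$. The bound for $1/u$
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Suppose that $\|u\|_{H^2(M)}\to\infty$ along a sequence. By elliptic estimates
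$\max u\to\infty$, so Section \ref{sec:blowup} applies. One of the two parts of
Proposition \ref{prop:sign} applies at $\bar\xi$, and gives $D\ge-C\mu^{n-4}$.
By Proposition \ref{prop:key} and \eqref{eq:small},
$\sigma+\tau\le C\mu^{n-4}$. Since $\rho\le C/\mu$, it follows that
$\int N\le C$.

Young's inequality gives $pV^{p-1}v\le\frac12v^p+CV^p$, so $v^p\le C(N+V^p)$. As
$v\le C$, we get $\int v^{p+1}\le C$. Undoing the scaling,
\[
\int_Mu^{p+1}\,\ud v_g\le Cm^{p+1}\mu^n=Cm^{(n-4)\tau/4}\le C,
\]
because $\tau\log m\le C\mu^{n-4}|\log\mu|$. Thus $\int_MuP_gu\,\ud v_g$ and
$\|u\|_{L^2(M)}$ are bounded. G\aa rding's inequality bounds $\|u\|_{H^2(M)}$, a
contradiction.
\end{proof}

\end{document}
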